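\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,booktabs,cite}
\newcommand{\gev}{\ensuremath{\,\text{GeV}}}
\newcommand{\tev}{\ensuremath{\,\text{TeV}}}
\newcommand{\SC}{S_E^{\mathbb C}}
\newcommand{\SR}{S_E^{\mathbb R}}
\newcommand{\gEW}{\gamma_\text{EW}}
\DeclareMathOperator{\re}{Re}
\newtheorem{result}{Result}

\title{\bf Strong first-order phase transitions in the NMSSM --- beyond the real field slice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Surveys of the electroweak phase transition in the CP conserving Next-to-Minimal Supersymmetric Standard Model keep only the three real neutral fields. On this slice, transitions that flip the sign of the singlet were found to be strong but usually unable to nucleate. We show that the reliability of the slice is decided by the sign of $A_\lambda A_\kappa$. For a negative sign the slice gives the exact bounce action, but there are no flips, and its phases of opposite singlet sign are unstable. For a positive sign the slice strictly overestimates the action of a flip, under a mild condition on $A_\lambda$: the singlet need only turn through $60^\circ$ in the complex plane. We bound the strength and the action of such transitions in closed form. For a benchmark point, with thermal corrections at leading order, we prove that a flip has $v_C/T_C>1$, ends in the observed vacuum and reaches $S_E/T<130$ at a temperature where the real slice gives $S_E/T>1600$. Flips are therefore a viable class of strong transitions. In our example the critical bubble breaks CP, the $125\gev$ Higgs is the lightest scalar, and the second doublet lies at $1.2\tev$.
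\end{abstract}

\section{Introduction}

The Standard Model (SM) cannot account for the baryon asymmetry of the Universe. One of the requirements for producing it is a departure from equilibrium~\cite{Sakharov}, which electroweak (EW) baryogenesis obtains from a strong first-order phase transition (SFOPT)~\cite{Morrissey}. The Next-to-Minimal Supersymmetric Standard Model (NMSSM) can supply one without light stops, because its singlet creates barriers at tree level~\cite{Pietroni,Funakubo,Carena,Huang,Kozaczuk}.

Athron et al.~\cite{Athron} surveyed the phase histories of the $\mathbb Z_3$ symmetric NMSSM and sorted them into four types. In one of them, \texttt{Type-Only-S(flip)}, the singlet first acquires a vacuum expectation value (VEV) and then reverses its sign during the EW transition. They found that the barrier in these flips is usually too high for tunneling. The histories that remained pointed to $\lambda\simeq0.6$, $\kappa\simeq0.2$ and a CP even scalar below $125\gev$. Baum et al.~\cite{Baum} extended the nucleation calculation to a broad scan, and Chatterjee et al.~\cite{Chatterjee} added collider and dark matter constraints. All three studies set the CP odd fields to zero. The usual justification is Rom\~ao's theorem~\cite{Romao} that the tree-level potential has no CP violating minima. That theorem, however, says nothing about the path between two minima.

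There are reasons to suspect that the path matters. Hook~\cite{Hook} showed in a toy model of one complex scalar that tunneling between CP conserving minima can prefer a CP violating route, and asked about EW applications. An axion-like angle coupled to the Higgs mass can drive an SFOPT~\cite{Jeong,Harigaya}. In the NMSSM itself, complex profiles are known for domain walls~\cite{Abel}, for variants without the $\mathbb Z_3$ in which the false vacuum breaks CP~\cite{Huber}, and in the presence of explicit CP violation~\cite{Bian}.

In this work we keep the neutral fields complex in the $\mathbb Z_3$ symmetric, CP conserving model. We determine when the real slice gives the correct action, derive general bounds for flips, and prove that a strong flip can nucleate where the slice says that it cannot. To our knowledge these results are new. The work is analytic, and every number below comes from evaluating a closed-form expression.

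We introduce the model in Sec.~\ref{sec:model}, the thermal potential in Sec.~\ref{sec:potential} and the tunneling action in Sec.~\ref{sec:fopt}. Sec.~\ref{sec:results} contains our results and Sec.~\ref{sec:conclusions} our conclusions. The estimates for the benchmark point are collected in the appendices.

\section{NMSSM}\label{sec:model}

The Higgs superpotential is $\lambda\hat S\hat H_u\cdot\hat H_d+\frac13\kappa\hat S^3$, with soft trilinears $A_\lambda$ and $A_\kappa$. All parameters are real. As in Ref.~\cite{Athron}, we integrate out the superpartners and keep two doublets and a singlet. We write $u=H_u^0$ and $d=H_d^0$, so that $|u|^2+|d|^2=(174\gev)^2$ today. The neutral potential is
\begin{equation}\label{eq:V}
V=V_S+(m_u^2+\lambda_6|S|^2)|u|^2+(m_d^2+\lambda_5|S|^2)|d|^2-2\re(Fud)+V_4,
\end{equation}
where
\begin{align}
V_S&=m_S^2|S|^2+2c\re S^3+\lambda_8|S|^4,\qquad F=aS+bS^{*2},\\
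V_4&=\tfrac12\lambda_2|u|^4+\lambda_{34}|u|^2|d|^2+\tfrac12\lambda_1|d|^4 .
\end{align}
The matching conditions are
\begin{equation}
\begin{gathered}
a=\lambda A_\lambda,\quad b=\lambda\kappa,\quad c=\tfrac13\kappa A_\kappa,\quad
\lambda_5=\lambda_6=\lambda^2,\quad\lambda_8=\kappa^2,\\
\lambda_1=\tfrac14(g^2+g'^2),\quad\lambda_2=\lambda_1+\Delta\lambda_2,\quad\lambda_{34}=\lambda^2-\lambda_1,
\end{gathered}
\end{equation}
where $\Delta\lambda_2>0$ comes from stop loops. We do not consider charge breaking. It cannot occur if $m_d^2>0$, as at our benchmark point, because in the gauge $H_u^+=0$ the potential then increases with $|H_d^-|^2$.

We call two points equivalent if they are related by a gauge transformation and the $\mathbb Z_3$ symmetry $(u,d,S)\to e^{2\pi i/3}(u,d,S)$. The \emph{real slice} is the set of real $u$, $d$ and $S$. The invariant meaning of the sign of the singlet is the sign of $S^3$, and a \emph{flip} is a transition that reverses it.

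We assume $abc\neq0$. The redefinition $S\to-S$ reverses $a$ and $c$, while $d\to-d$ reverses $a$ and $b$. We use them to set
\begin{equation}
a>0,\qquad b>0 .
\end{equation}
The product $abc$ is unchanged, so $c$ then has the sign of $A_\lambda A_\kappa$.

\section{Effective potential}\label{sec:potential}

We keep the thermal corrections of order $T^2$, which are gauge independent and preserve the form of \eqref{eq:V}. Our general results hold at each temperature, whatever the temperature dependence of the coefficients.

If both doublets are light, only the three masses change. If $H_d$ is heavy, with $a\sim m_d\gg T,|S|$, it is absent from the plasma. Its exchange leaves the interaction
\begin{equation}
|H_u|^2\Big(\lambda_p|S|^2-\frac{2ab}{m_d^2}\re S^3\Big),\qquad\lambda_p=\lambda_6-\frac{a^2}{m_d^2}.
\end{equation}
The light scalars contribute $T^2/24$ times the trace of their mass matrix. Adding the gauge bosons and the top quark gives
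\begin{equation}\label{eq:thermal}
\begin{aligned}
m_u^2(T)&=m_u^2+\Big(\frac{3g^2+g'^2}{16}+\frac{y_t^2}{4}+\frac{\lambda_2}{4}+\frac{\lambda_p}{12}\Big)T^2,\\
m_S^2(T)&=m_S^2+\Big(\frac{\lambda_8}{3}+\frac{\lambda_p}{6}\Big)T^2,\qquad
c(T)=c-\frac{ab}{6m_d^2}T^2 .
\end{aligned}
\end{equation}
The last correction has an analogue in axion models~\cite{Harigaya}. It is negative, so $A_\lambda A_\kappa<0$ implies $c(T)<0$ at all temperatures. From now on the coefficients are understood to be evaluated at $T$.

\section{First-order phase transitions}\label{sec:fopt}

Let $V_f$ be the potential in the false vacuum. For a spherical configuration that approaches this vacuum at infinity, define
\begin{equation}
E_K=4\pi\int_0^\infty r^2\big(|u'|^2+|d'|^2+|S'|^2\big)\,dr,\qquad
E_V=4\pi\int_0^\infty r^2\,(V-V_f)\,dr .
\end{equation}
If $E_V<0$, the greatest action reached by dilating the configuration is
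\begin{equation}\label{eq:J}
J=\max_{\ell>0}\,(\ell E_K+\ell^3E_V)=\frac{2}{3\sqrt3}\frac{E_K^{3/2}}{\sqrt{-E_V}} .
\end{equation}
We use the following known facts. Suppose that $V$ is a quartic polynomial that grows at infinity, that the false vacuum has a positive definite Hessian, and that $V<V_f$ somewhere. Then the infimum of $J$ is attained~\cite{Brezis}, and minimizers are spherical even if this is not imposed~\cite{Blum}. After a dilation, a minimizer solves the field equations, and its action $J$ is the least among non-trivial solutions~\cite{CGM,Blum}.

We denote the infimum over complex fields by $\SC$ and the infimum over the real slice by $\SR$. Clearly $\SC\le\SR$, and it is $\SC$ that sets the decay rate. We adopt the criteria of Ref.~\cite{Athron}. A transition nucleates if $S_E/T$ falls to $140$. A transition out of an EW symmetric phase is strong if
\begin{equation}
\gEW=\frac{\sqrt{2(|u|^2+|d|^2)}}{T}\ge1
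\end{equation}
in the new phase at the critical temperature $T_C$.

Any trial configuration bounds the action from above. For a lower bound we adapt a thin-wall inequality of Brown~\cite{Brown}. Let the false vacuum have $S=s_0<s_1$. Suppose that on the real slice $V-V_f\ge-\epsilon_0$ everywhere, and that $V-V_f\ge U(S)\ge0$ whenever $S\le s_1$. Then
\begin{equation}\label{eq:lower}
\SR\ge\frac{16\pi\sigma^3}{3\epsilon_0^2},\qquad\sigma=2\int_{s_0}^{s_1}\sqrt{U(s)}\,ds .
\end{equation}
To see this, note that a configuration with $E_V<0$ has a largest radius $r_1$ at which $S=s_1$. Outside it, $S'^2+V-V_f\ge2|S'|\sqrt U$. The action is therefore at least $4\pi r_1^2\sigma-\frac43\pi r_1^3\epsilon_0$. Dilations give $r_1$ any positive value, and $r_1=2\sigma/\epsilon_0$ yields \eqref{eq:lower}.

\section{Results}\label{sec:results}

\subsection{Classification of phases}

We first ask which phases are stable in the CP odd directions. For real vacua at $T=0$ the sign conditions below are those of Ref.~\cite{Cerdeno}, and part (iii) is a variant of Rom\~ao's argument~\cite{Romao}. We include a short proof that covers every phase.

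\begin{result}\label{res:phases}
Consider a local minimum of \eqref{eq:V} with $S\ne0$.
\begin{enumerate}
\item[(i)] If $c<0$, it is equivalent to a point with $u,d\ge0$ and $S>0$.
\item[(ii)] If $c>0$ and $ud=0$, then $S^3<0$. If $c>0$ and $ud\neq0$, then $Fud>0$, and $ab|ud|-c|F|$ is non-negative for $S^3>0$ and non-positive for $S^3<0$.
\item[(iii)] If $c>0$ and $ab/c>\lambda_{34}+\sqrt{\lambda_1\lambda_2}$, then $S^3$ is real.
\end{enumerate}
\end{result}

Write $S=\rho e^{i\theta}$ and $w=\cos3\theta$, so that
\begin{equation}\label{eq:F}
|F|^2=a^2\rho^2+b^2\rho^4+2ab\rho^3w .
\end{equation}
If $ud=0$, the angle enters only through $2c\rho^3w$, which settles this case. Now let $ud\ne0$. If $F$ vanished, we could change the phase of $ud$ at no cost. Since $\partial_\theta F=3iaS\neq0$ there, an arbitrarily small change would make $\partial_\theta V\neq0$, which is impossible at a minimum. Thus $F\neq0$, and minimizing over the phase of $ud$ gives $Fud>0$. With this phase,
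\begin{equation}\label{eq:dw}
\frac{\partial V}{\partial w}=2\rho^3\Big(c-\frac{ab|ud|}{|F|}\Big).
\end{equation}
This must be non-negative if $w<1$ and non-positive if $w>-1$, which proves (i) and (ii).

For (iii), we use \eqref{eq:F} to write
\begin{equation}
V=\frac{ab}{c}\Big|ud-\frac{cF^*}{ab}\Big|^2+Q\big(|u|^2,|d|^2,|S|^2\big),
\end{equation}
where $Q$ is a quadratic polynomial. At a minimum with $|w|<1$, \eqref{eq:dw} vanishes, and hence so does the square. The phases can keep it at zero for all nearby $|u|$ and $|d|$, so $Q$ must have a local minimum in $(|u|^2,|d|^2)$. But its Hessian in these variables has determinant $\lambda_1\lambda_2-(\lambda_{34}-ab/c)^2<0$, a contradiction.

This has two consequences for the classification in Ref.~\cite{Athron}. First, a flip between true minima requires $A_\lambda A_\kappa>0$. This explains why the flips that ended in the SM vacuum in that scan always had trilinears of equal sign. Second, for $A_\lambda A_\kappa<0$, a phase whose singlet has the opposite sign to the SM vacuum is unstable, even if it is a minimum on the slice. Such phases occur in Sec.~5.4.2 of Ref.~\cite{Athron} as end points of the strongest transition.

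\subsection{Reliability of the real slice}

The same sign decides whether the slice contains the bounce.

\begin{result}\label{res:slice}
\leavevmode
\begin{enumerate}
\item[(i)] If $c<0$, then $\SC=\SR$ for any false vacuum with $u,d,S\ge0$.
\item[(ii)] Let $c>0$, and let the false vacuum have $u=d=0$, $S<0$ and a positive definite Hessian. Suppose that $S$ changes sign along the least-action real bounce and that $S\ge-a/b$ on it. Then $\SC<\SR$.
\end{enumerate}
\end{result}

For (i), replace $(u,d,S)$ by $(|u|,|d|,|S|)$. This preserves the false vacuum and does not increase $E_K$. It minimizes all three phase dependent terms of $V$ at once, so it does not increase $E_V$ or $J$.

For (ii), we fold the real bounce into the complex plane. We keep all moduli and choose
\begin{equation}
\theta=\begin{cases}0&S>0,\\ \pi/3&S<0,\end{cases}\qquad
\chi\equiv\arg(ud)=\begin{cases}0&ud>0,\\-\pi/3&ud<0.\end{cases}
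\end{equation}
The bounce is analytic for $r>0$, so the zeros of each non-trivial component are isolated. Each change of phase can be assigned to a field that vanishes at that radius. The folded configuration is thus continuous and has the same $E_K$. It tends to a $\mathbb Z_3$ image of the false vacuum, and $S^3$ is unchanged. The only term of $V$ that can change is
\begin{equation}
-2\rho\,|ud|\,\big[a\cos(\chi+\theta)+b\rho\cos(\chi-2\theta)\big],
\end{equation}
and the bracket takes the following values.
\begin{center}
\begin{tabular}{ccc}
\toprule
Signs of $(S,ud)$&Real bounce&Folded\\
\midrule
$(+,+)$&$a+b\rho$&$a+b\rho$\\
$(+,-)$&$-(a+b\rho)$&$(a+b\rho)/2$\\
$(-,-)$&$a-b\rho$&$a-b\rho$\\
$(-,+)$&$-(a-b\rho)$&$(a-b\rho)/2$\\
\bottomrule
\end{tabular}
\end{center}
Since $a\ge b\rho$ in the last row, the potential never increases, and the folded configuration has $J\le\SR$. If $\SC=\SR$, it would be a minimizer and hence analytic. But its singlet is real on an open interval and not at infinity. This proves (ii).

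The condition on $S$ is mild when the second doublet is heavy, as $a/b=|A_\lambda/\kappa|$ is then typically far above the singlet VEV. Whenever $\SC<\SR$, the dominant bounce cannot have both $S$ and $ud$ real. It therefore breaks the CP symmetry of the false vacuum, and comes with a mirror image of equal action.

Results~\ref{res:phases}(i), \ref{res:phases}(ii) and \ref{res:slice}(i) use only the phase dependent terms of $V$. They remain true if any function of the moduli is added, such as the full one-loop potentials of the gauge bosons and SM fermions.

\subsection{Strength and action of a flip}

We now take $c>0$, $m_S^2<0$, $m_d^2>0$ and $\lambda_{34}\ge0$. On the positive and negative real axes $V_S$ is least at $S=\pm\rho_\pm$, where
\begin{equation}\label{eq:rho}
2\lambda_8\rho_\pm^2\pm3c\rho_\pm+m_S^2=0 .
\end{equation}
The singlet phase lies at $S=-\rho_-$, and we set $V_f=V_S(-\rho_-)=\min V_S$. For real $S=s$, eliminating $d$ from the quadratic terms gives $u$ the effective squared mass
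\begin{equation}\label{eq:m}
m^2(s)=m_u^2+\lambda_6s^2-\frac{s^2(a+bs)^2}{m_d^2+\lambda_5s^2},\qquad m_\pm^2\equiv m^2(\pm\rho_\pm).
\end{equation}
The singlet phase has a positive definite Hessian exactly when $m_-^2>0$.

\begin{result}\label{res:strength}
Every stationary point with $S^3>0$ and $V\le V_f$ satisfies
\begin{equation}\label{eq:K}
V_4\ge K\equiv4c\rho_+^3 .
\end{equation}
\end{result}

Indeed, stationarity under a common rescaling of $u$ and $d$ gives the familiar identity
\begin{equation}\label{eq:virial}
V=V_S-V_4 .
\end{equation}
Hence $V_4\ge V_S-V_f\ge V_S(\rho_+)-V_S(-\rho_+)=K$. A flip therefore has a minimum strength, fixed by the singlet potential and the doublet quartics.

To bound the action, we use the $\mathbb Z_3$ image $S=\rho_-e^{i\pi/3}$ of the singlet phase, which is only $60^\circ$ from the positive axis. Define
\begin{equation}
D=m_d^2+\lambda_5\rho_-^2,\quad\Delta=\frac{4ab\rho_-^3}{D},\quad\tau=\frac{\rho_-(a+b\rho_-)}{D},\quad
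\Lambda=\tfrac12\lambda_2+\lambda_{34}\tau^2+\tfrac12\lambda_1\tau^4 .
\end{equation}

\begin{result}\label{res:action}
Let $m_-^2>0$. For any $x_0>0$ and $R>0$, put $\eta=\Delta x_0-\Lambda x_0^2$, $\epsilon=\eta-4c\rho_-^3-m_-^2x_0$ and
\begin{align}
n&=\frac{\epsilon}{3}\big(R^3+\pi^2R\big)-\eta\Big(R^2+\frac{\pi^2}{3}\Big),\\
k&=\frac{\rho_-^2}{9}\Big[1+\frac{2x_0(a+2b\rho_-)^2}{D^2}\Big]\Big(R^2+\frac{\pi^2}{3}\Big)
+\frac{x_0}{8}(1+2\tau^2)\Big(R^2+2R+\frac{\pi^2}{3}\Big).
\end{align}
If $\epsilon>0$ and $n>0$, then
\begin{equation}\label{eq:upper}
\SC\le\frac{8\pi}{3\sqrt3}\frac{k^{3/2}}{\sqrt n}.
\end{equation}
\end{result}

To prove this, take $y(r)=1/(1+e^{r-R})$ in an arbitrary unit of length, and the trial configuration
\begin{equation}
S=\rho_-e^{i\theta},\qquad\cos3\theta=2y-1,\qquad u=\sqrt{x_0y},\qquad d=uF^*/D,
\end{equation}
with $0<\theta<\pi/3$. By \eqref{eq:F}, $|F|^2/D$ exceeds its false vacuum value by $\Delta y$. Also $|d|\le\tau u$, so
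\begin{equation}\label{eq:trialV}
V-V_f\le4c\rho_-^3y+x_0y\,(m_-^2-\Delta y)+\Lambda x_0^2y^2=-\epsilon y+\eta\,y(1-y).
\end{equation}
From $y'=-y(1-y)$ we obtain $|S'|^2=\frac19\rho_-^2y(1-y)$, $u'^2=\frac14x_0y(1-y)^2$ and
\begin{equation}
|d'|^2\le2\tau^2u'^2+\frac{2x_0(a+2b\rho_-)^2}{D^2}|S'|^2 .
\end{equation}
On the whole line, $y(1-y)$ is the logistic probability density, with mean $R$ and variance $\pi^2/3$. Moreover $2y(1-y)^2=y(1-y)-[y(1-y)]'$. Extending the integrals to negative $r$ therefore gives
\begin{gather}
\int_0^\infty r^2y(1-y)\,dr\le R^2+\frac{\pi^2}{3},\qquad
\int_0^\infty r^2y(1-y)^2\,dr\le\frac12\Big(R^2+2R+\frac{\pi^2}{3}\Big),\nonumber\\
\int_0^\infty r^2y\,dr=\frac13\int_0^\infty r^3y(1-y)\,dr\ge\frac13\big(R^3+\pi^2R\big).
\end{gather}
Thus $E_K\le4\pi k$ and $-E_V\ge4\pi n$, and \eqref{eq:J} gives \eqref{eq:upper}.

A real bounce must pass through $S=0$, where $V_S$ is higher by about $\kappa^2\rho_-^4$. That barrier is absent from \eqref{eq:upper}. The phase of the singlet acts like the axion of Refs.~\cite{Jeong,Harigaya}: turning it costs $4c\rho_-^3$ and lowers the squared doublet mass by $\Delta$.

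\subsection{Benchmark point}

Result~\ref{res:strength} favors a large $c$ and Result~\ref{res:action} a small one. The point in Tab.~\ref{tab:bench} satisfies both demands. Its $\lambda$, $\kappa$ and $\mu_\text{eff}=\lambda\langle S\rangle$ are close to those of the flip benchmark of Ref.~\cite{Athron}, which are $0.935$, $1.137$ and $121\gev$, but its second doublet is much heavier.

\begin{table}[t]
\centering
\begin{tabular}{lc@{\qquad}lc}
\toprule
\multicolumn{2}{c}{Input}&\multicolumn{2}{c}{Masses at $T=0$}\\
\midrule
$\lambda=\kappa$&$1$&$m_{h_1}$&$124.9$\\
$A_\lambda,\ A_\kappa$&$1000,\ 9.6$&$m_{h_2}$&$233$\\
$\mu_\text{eff}$&$125$&$m_{h_3}$&$1205$\\
$\langle u\rangle^2,\ \langle d\rangle^2$&$30000,\ 300$&$m_{A_1}$&$142$\\
$\lambda_1,\ \lambda_2,\ \lambda_{34}$&$0.137,\ 0.246,\ 0.863$&$m_{A_2}$&$1197$\\
$g,\ g',\ y_t$&$0.648,\ 0.358,\ 0.94$&$m_{H^\pm}$&$1182$\\
\bottomrule
\end{tabular}
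\caption{Benchmark point, with $\tan\beta=10$. Dimensionful entries are in powers of GeV.}\label{tab:bench}
\end{table}

The tadpole conditions fix the soft masses. With the coefficients in \eqref{eq:thermal} rounded to two figures, the benchmark potential is \eqref{eq:V} with, in GeV units,
\begin{equation}\label{eq:bench}
\begin{aligned}
m_u^2&=-9201.4+0.39\,T^2,&\qquad m_d^2&=1364693.9,\\
m_S^2&=-32750+0.38\,T^2,&c&=3.2-1.2\times10^{-4}\,T^2 .
\end{aligned}
\end{equation}

\begin{result}\label{res:bench}
This potential has the following properties.
\begin{enumerate}
\item[(i)] On cooling from $1\tev$, its global minimum follows the sequence
\[
\text{origin}\to\text{singlet},\ S^3>0\to\text{singlet},\ S^3<0\to\text{EW broken},\ S^3>0 .
\]
The origin is unstable below $293\gev$, and the second step occurs without a barrier at $163\gev$. The last step is first order, with $76\gev<T_C<124\gev$.
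\item[(ii)] While the singlet phase with $S^3<0$ is metastable, the EW phase is the only deeper local minimum, up to equivalence. It has $\gEW>1$ at all $T\le T_C$ and evolves continuously into the observed vacuum.
\item[(iii)] At $T=76\gev$ the singlet phase is metastable, and
\begin{equation}
\SC/T<130,\qquad\SR/T>1600 .
\end{equation}
Moreover, $\SR/T>200$ throughout its range of metastability.
\end{enumerate}
\end{result}

The bound on $\SC$ follows directly from Result~\ref{res:action}. At $T=76$, in GeV units,
\begin{equation}
\begin{gathered}
\rho_-=125.497,\quad D=1.38044\times10^6,\quad m_-^2=75.6,\quad4c\rho_-^3=1.982\times10^7,\\
\Delta=5727,\quad\tau=0.1023,\quad\Lambda=0.13204 .
\end{gathered}
\end{equation}
The choice $x_0=14000$ and $R=5$ gives $\eta=5.430\times10^7$, $\epsilon=3.342\times10^7$, $n>4.05\times10^8$ and $k<1.191\times10^5$. Hence $\SC<9880=130\,T$. The other statements are proved in App.~\ref{app:proof}.

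The flip thus meets the nucleation criterion at or above $76\gev$, and it does so through CP violating bubbles. On the real slice it never meets the criterion. The history, in which $S^3$ changes sign twice, is also not among those described in Ref.~\cite{Athron}.

\subsection{Properties of the Higgs bosons}

The masses in Tab.~\ref{tab:bench} follow from App.~\ref{app:masses}. The SM-like state is the lightest scalar, so it has no two-body decays to other Higgs bosons. Its singlet admixture is $0.025$ in amplitude. Its tree-level couplings to $W$, $Z$ and the top are within $0.1\%$ of their SM values, and those to $b$ and $\tau$ are $0.94$ times their SM values. The point also satisfies the chargino requirement $\mu_\text{eff}\ge100\gev$ of Ref.~\cite{Athron}.

A nucleating SFOPT therefore requires neither $\kappa\simeq0.2$, nor a scalar below $125\gev$, nor a light second doublet. The light state that this mechanism relies on is the singlet pseudoscalar.

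\section{Conclusions}\label{sec:conclusions}

We studied phase transitions in the $\mathbb Z_3$ symmetric NMSSM without restricting the neutral fields to real values, and found the following.
\begin{itemize}
\item For $A_\lambda A_\kappa<0$ the real slice gives the exact action, but its phases of opposite singlet sign must be discarded.
\item For $A_\lambda A_\kappa>0$ flips are possible. Under the condition in Result~\ref{res:slice}, the slice always overestimates their action, and the dominant bubble breaks CP.
\item Strong flips can nucleate. At our benchmark point the slice overestimates the action by a factor of more than twelve, and so rejects a viable SFOPT.
\end{itemize}
Scans with $A_\lambda A_\kappa>0$ should therefore include the CP odd fields. The bound \eqref{eq:upper} offers a quick sufficient test for points that have been rejected.

Our statements are exact for the potential \eqref{eq:V}, which is itself an approximation. Apart from $\Delta\lambda_2$, the benchmark omits the running, zero-temperature loops and higher thermal terms included in Refs.~\cite{Athron,Baum}. These will shift its numbers, in particular the suitable range of $A_\kappa$, which is small compared with $A_\lambda$. We have not mapped the full viable region, computed percolation, or imposed direct LHC searches or dark matter constraints. The couplings $\lambda=\kappa=1$ do not stay perturbative up to the unification scale.

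Like Ref.~\cite{Athron}, we assumed that a tiny breaking of the $\mathbb Z_3$ removes the domain walls. Any that survive could seed the transition~\cite{Blasi}. Finally, the two mirror bubbles nucleate equally often, so a net baryon asymmetry needs some explicit CP violation. It would be interesting to see whether a small phase that favors one of them, as suggested in Ref.~\cite{Hook}, is enough.

\appendix

\section{Phase history of the benchmark point}\label{app:proof}

We work in GeV units and write $x=|u|^2$, $z=\rho^2=|S|^2$ and $z_\pm=\rho_\pm^2$. Here $a=1000$, $b=1$ and $\delta\equiv m_d^2-a^2=364693.9$. A dot denotes $d/dT^2$, and $[X]_\pm=\max(\pm X,0)$. Eq.~\eqref{eq:m} becomes
\begin{equation}
m^2(s)=m_u^2+s^2\,\frac{\delta-2as}{m_d^2+s^2}.
\end{equation}
We need the following values.
\begin{center}
\begin{tabular}{rccccc}
\toprule
$T$&$m_u^2$&$c$&$\rho_-$&$\rho_+$&$m_+^2$\\
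\midrule
0&$-9201.4$&3.2&130.39&125.59&\\
74&$-7065.8$&2.5429&125.75&&\\
76&$-6948.8$&2.5069&125.50&121.74&$-5647$\\
124&$-3204.8$&1.3549&117.01&114.98&$-1912$\\
154&$47.8$&0.3541&109.21&108.68&\\
\bottomrule
\end{tabular}
\end{center}
For $T\le154$, differentiating \eqref{eq:rho} gives $-0.19<\dot z_+<0$ and $-0.22<\dot z_-<0$. Hence $108<\rho_\pm<131$ and $z_-<17002$ in this range.

\subsection*{Three inequalities}

Keeping only the first term of $V_4$ and minimizing over $d$ and $u$ gives, for real $S=s$,
\begin{equation}\label{eq:A1}
V\ge V_S-[m^2(s)]_-^2/0.492 .
\end{equation}
For arbitrary fields, the inequality of arithmetic and geometric means gives
\[
V-V_S-m_u^2x-0.123x^2\ge-2\rho\Big(a+\rho-\sqrt{m_d^2+z}\Big)|ud|+0.863|ud|^2 .
\]
Since $\sqrt{m_d^2+z}\ge0.96m_d+0.28\rho$, the bracket is at most $0.72(\rho-168)$. Therefore
\begin{equation}\label{eq:A2}
V\ge V_S+m_u^2x+0.123x^2-0.61\,[z-168^2]_+^2 .
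\end{equation}
Lastly, $V_S(-\rho)-V_f=(z-z_-)^2-c(\rho-\rho_-)^2(2\rho+\rho_-)\ge(1-c/\rho_-)(z-z_-)^2$ for $c>0$. Thus for $T\le154$ and any phase of $S$,
\begin{equation}\label{eq:A3}
V_S-V_f\ge0.96\,(z-z_-)^2 .
\end{equation}

\subsection*{High temperatures}

Let $154\le T\le1000$, so that $m_u^2>0$ and $3|c|\le0.36T$. For $z\ge168^2$, the $z$ derivative of $V_S-0.61(z-168^2)^2$ exceeds $0.78z+0.38T^2-3|c|\rho>0$. By \eqref{eq:A2}, the global minimum has $u=d=0$ and minimizes $V_S$.

It is the origin while $m_S^2>c^2$, and $m_S^2$ turns negative at $T=293.6$. It then has $S^3>0$ until $c$ changes sign at $T=163.3$. At that temperature the minima of $V_S$ form a circle, so no barrier separates them. Below it they have $S^3<0$. From now on $T\le154$.

\subsection*{Location of the deeper points}

If $V\le V_f$, then \eqref{eq:A2} and \eqref{eq:A3} give
\[
0.96(z-z_-)^2-0.61[z-168^2]_+^2\le[m_u^2]_-^2/0.492<1.73\times10^8 .
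\]
The left side exceeds $1.83\times10^8$ for $z\ge31000$. For $z<z_-$ we find $z\ge z_--[m_u^2]_-/0.687>2500$, using $z_-\ge-m_S^2/2$. At a stationary point, \eqref{eq:virial} and \eqref{eq:A2} also give $0.123x^2\le V_4<1.78\times10^8$. All stationary points with $V\le V_f$ therefore lie in the box
\begin{equation}\label{eq:box}
2500<z<31000,\qquad x<4\times10^4 .
\end{equation}
The $d$ equation reads
\begin{equation}\label{eq:d}
N|d|=|F||u|,\qquad N=m_d^2+z+\lambda_{34}x+\lambda_1|d|^2 .
\end{equation}
In the box it implies $|d|^2\le0.0221x$ and $N<1.44\times10^6$. At these points, then,
\begin{equation}\label{eq:V4}
V_4\le0.143\,x^2,\qquad V_4\le0.137\,(|u|^2+|d|^2)^2 .
\end{equation}
Since $ab/c>300$, Result~\ref{res:phases}(iii) shows that every local minimum among them has real $S^3$. We treat the two signs in turn.

\subsection*{Negative singlet}

The function $m^2(-\rho)$ increases with $z$, with slope at most $(\delta+3a\rho)/m_d^2<0.56$ for $\rho\le131$. Thus $m_-^2$ increases with $T^2$ at a rate above $0.39-0.56\times0.22>0.26$. It equals $75.6$ at $T=76$, so it vanishes at a single temperature $T_0$, with $74<T_0<76$.

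For $T\ge T_0$ we have $[m^2(-\rho)]_-\le0.56[z_--z]_+$. Eqs.~\eqref{eq:A1} and \eqref{eq:A3} then give
\begin{equation}\label{eq:neg}
V-V_f\ge0.32\,(z-z_-)^2\qquad(S\le0).
\end{equation}
At $z=z_-$ any non-zero doublet field raises $V$. The singlet phase is therefore the only point with $S\le0$ and $V\le V_f$.

\subsection*{Positive singlet}

For $z\le31000$ we have
\[
m^2(\rho)\ge m_+^2-0.13\,|z-z_+| .
\]
For $z<z_+$ this holds because $(\delta-2a\rho)/(m_d^2+z)$ is decreasing and is below $0.11$ at $\rho_+$. For $z>z_+$ it holds because the slope of $m^2(\rho)$ in $z$ is at least $-a\rho/m_d^2>-0.13$. On the positive axis $\partial_z^2V_S\ge2$, so $V_S-V_f\ge K+(z-z_+)^2$. Inserting these in \eqref{eq:A1} and minimizing over $|z-z_+|$ gives
\begin{equation}\label{eq:pos}
V-V_f\ge K-[m_+^2]_-^2/0.475\qquad(S>0,\ z\le31000).
\end{equation}
At $T=124$, $K>8.23\times10^6$ and the subtracted term is below $7.71\times10^6$. For $T^2=124^2+t$, the bound on $\dot z_+$ gives
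\[
[m_+^2]_-\le1913\,[1-t/5300]_+,\qquad K>8.23\times10^6\,[1-t/8000]_+ .
\]
So \eqref{eq:pos} stays positive, and the singlet phase is the global minimum for $124\le T\le154$.

For $T\le124$, $K$ is at least its value at $T=124$. By Result~\ref{res:strength} and \eqref{eq:V4}, any stationary point with $S>0$ and $V\le V_f$ has
\begin{equation}\label{eq:strong}
x>7500,\qquad\sqrt{2(|u|^2+|d|^2)}>124.4>T .
\end{equation}

\subsection*{Uniqueness of the EW phase}

By Result~\ref{res:phases}(ii), a local minimum with $S^3>0$ is equivalent to one with $u,d,S>0$. Let $f(x,z)$ be the minimum of $V$ over real $d$, in which $V$ is strictly convex. We show that $f$ is strictly convex on the box \eqref{eq:box}.

We have $\frac12\lambda_1d^4\ge\nu d^2-\nu^2/(2\lambda_1)$, with tangency at $\nu=\lambda_1d^2$, and the minimizing $d$ has $\lambda_1d^2\le122$. Hence $f$ is the maximum over $0\le\nu\le122$ of
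\[
f_\nu=V_S+m_u^2x+0.123x^2+xzW-\frac{\nu^2}{2\lambda_1},\qquad W=1-\frac{(a+\rho)^2}{N_\nu},
\]
where $N_\nu=m_d^2+\nu+z+\lambda_{34}x$. In the box $0\le W\le0.22$, and
\[
W_x=\frac{\lambda_{34}(1-W)}{N_\nu},\quad W_z=-\frac{a/\rho+W}{N_\nu},\quad
W_{xz}=\frac{\lambda_{34}(a/\rho+2W-1)}{N_\nu^2},\quad W_{zz}>0 .
\]
It follows that
\begin{align*}
\partial_x^2f_\nu&=0.246+2zW_x(1-\lambda_{34}x/N_\nu)\ge0.246,\\
\partial_z^2f_\nu&\ge2+2xW_z\ge0.8,\\
|\partial_x\partial_zf_\nu|&=|W+xW_x+zW_z+xzW_{xz}|\le0.25 .
\end{align*}
The last line uses $0\le xW_x\le0.026$, $-0.14\le zW_z\le0$ and $0\le xzW_{xz}\le0.004$. Since $0.246\times0.8>0.25^2$, the $f_\nu$ are uniformly strictly convex, and so is $f$. It has at most one stationary point in the box.

\subsection*{Reaching the observed vacuum}

Let $\mathcal E(T)$ be the minimum of $V-V_f$ over $u,d,S\ge0$. When $\mathcal E\le0$, the minimizer has all three fields positive. It is therefore the unique stationary point just described, and it depends continuously on $T$. It is also stable against changes of phase, because \eqref{eq:d} and \eqref{eq:strong} give $ab|ud|/|F|=ax/N>5>c$ in \eqref{eq:dw}. At this point
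\[
\dot{\mathcal E}=0.39x+0.38(z-z_-)-2.4\times10^{-4}(\rho^3+\rho_-^3).
\]
Eqs.~\eqref{eq:virial}, \eqref{eq:A3} and \eqref{eq:V4} give $|z-z_-|\le0.39x$. If $z\le z_-$, then $\dot{\mathcal E}\ge0.24x-1080>0$. If $z\ge z_-$, then $\dot{\mathcal E}\ge0.39x-1860>0$.

We know that $\mathcal E(124)>0$, and \eqref{eq:trialV} at $y=1$ gives $\mathcal E(76)<-3.3\times10^7$. So $\mathcal E$ vanishes at a single $T_C$ between $76$ and $124$, and it keeps falling as $T\to0$. At $T=0$ the VEVs in Tab.~\ref{tab:bench} are stationary and lie in the box, so they are the minimizer.

Below $T_0$, other minima with $S^3<0$ and $V\le V_f$ might appear. By Result~\ref{res:phases}(ii) they have $x\le cN/a<4700$, and so $V-V_f\ge-V_4>-3.2\times10^6$. The EW phase thus remains the global minimum. This proves parts (i) and (ii) of Result~\ref{res:bench}.

\subsection*{The action on the real slice}

Let $T_0<T<T_C$. The ratio $|m_u^2|/z_-$ decreases with $T$, and its value at $T=74$ gives
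\[
(m_u^2)^2/0.492\le0.96\,(0.66\,z_-)^2 .
\]
By \eqref{eq:A2} and \eqref{eq:A3} we may take $\epsilon_0=0.42\rho_-^4$ in \eqref{eq:lower}. With $s_1^2=0.34z_-$, the same inequalities give, for $0\le S\le s_1$,
\[
V-V_f\ge0.96\big[(z_--z)^2-(0.66z_-)^2\big]\ge0.54\,z_-^2\,(1-z/s_1^2)^2 .
\]
Together with \eqref{eq:neg}, this yields
\[
\sigma\ge\tfrac43\big(\sqrt{0.32}+\sqrt{0.54\times0.34}\,\big)\rho_-^3>1.32\,\rho_-^3 .
\]
Hence $\SR>218\rho_-$. Since $\rho_->117$ and $T<124$, we obtain $\SR/T>200$.

At $T=76$, $K>1.809\times10^7$, and \eqref{eq:pos} allows the sharper choice $\epsilon_0=4.91\times10^7$. With $\sigma>2.608\times10^6$ this gives $\SR>1.23\times10^5>1600\,T$, which completes the proof of Result~\ref{res:bench}.

\section{Higgs masses}\label{app:masses}

At $T=0$, the CP even mass matrix in the basis $(u,d,S)$ is
\[
M_H^2=\begin{pmatrix}28822.5&-135447&21651\\-135447&1406332&-212176\\21651&-212176&87700\end{pmatrix}\text{GeV}^2 .
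\]
Its lightest eigenvector is proportional to $(1,\,0.094,\,-0.025)$. After removing the Goldstone boson, the CP odd matrix in the doublet--singlet basis is
\[
M_A^2=\begin{pmatrix}1420312&130552\\130552&32400\end{pmatrix}\text{GeV}^2 .
\]
The charged mass is $m_{H^\pm}^2=(M_A^2)_{11}-(\lambda^2-\frac12g^2)(\langle u\rangle^2+\langle d\rangle^2)$.

\end{document}
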